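\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{algorithm}{Algorithm}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\trace}{\operatorname{trace}}

\begin{document}
\title{Exact sampling of the multi-type ASEP with order $\sqrt L$ lines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The multi-line construction of Ferrari and Martin, extended by Martin to
general asymmetry parameter $q$, samples exactly from the stationary
distribution of the multi-type ASEP on a ring. It uses one line for each type,
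so a ring of $L$ sites with $L$ distinct types needs $L-1$ lines and order
$L^2$ operations. We give an exact sampler which, for each fixed $q\in[0,1)$,
uses on average $O(\sqrt L)$ lines and $O(L^{3/2}\log L)$ operations. We show
that order $\sqrt L$ lines are necessary for any sampler that draws lines until
its output is determined. For arbitrary particle counts we find the optimal
order of the number of lines, up to an additive polylogarithmic term.
Uniformly in $q$, $O(\sqrt L\log^2L)$ lines suffice. Our queues follow an
alternative discipline proposed by Martin, whose validity on the ring we prove
directly.
\end{abstract}

\section{Introduction and main results}

The multi-type \emph{asymmetric simple exclusion process} (ASEP) is a basic
model of driven flow with priorities. We study it on the ring $\ZZ_L$, with
$L\ge2$. A configuration is a vector $\eta\in\{1,\dots,N,\infty\}^{\ZZ_L}$,
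where $\eta_i$ is the type of the particle at site $i$ and $\infty$ denotes an
empty site. Fix $q\in[0,1)$. The entries at $i$ and $i+1$ are exchanged at rate
$r(\eta_i,\eta_{i+1})$, where
\[
r(a,a')=\ind(a>a')+q\,\ind(a<a').
\]

Suppose there are $k_n\ge1$ particles of type $n$. Put $K_n=k_1+\dots+k_n$,
$K_0=0$ and $K=K_N$. We assume $K<L$, since on a full ring the last type can be
regarded as empty. We call $K_1,\dots,K_N$ the \emph{levels}, and we call the
sets $\{i:\eta_i\le n\}$ the \emph{level sets} of $\eta$. Let $\pi_n$ be the
unique stationary distribution with particle counts $k_1,\dots,k_n$, and let
$\pi_0$ be concentrated on the empty configuration. Merging consecutive types
turns an ASEP into another ASEP. In particular, deleting the types above $n'$
maps $\pi_n$ to $\pi_{n'}$, and each level set is uniformly distributed.

Ferrari and Martin \cite{FM} constructed $\pi_N$ for $q=0$ from queues in
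tandem. Martin \cite[Theorem 1.2]{Martin} extended the construction to all
$q\in[0,1)$, and obtained an exact sampling algorithm. Each line of the
resulting diagram adds one type, and every particle already present has to be
passed through it. With $L$ distinct types, the algorithm performs order $L^2$
assignments of customers to services.

We show that most of these lines are unnecessary. For fixed $q$, three lines
can typically introduce order $\sqrt L$ types at once, and it is easy to
recognise when they do. This has three consequences:
\begin{itemize}
\item an exact sampler which needs $O(\sqrt K)$ lines on average, however many
types there are;
\item the optimal order of the number of lines, through a matching lower bound;
\item with a second device for $q$ near $1$, a subquadratic running time that
is uniform in $q$.
\end{itemize}
Throughout, $c$ and $C$ denote positive absolute constants, whose values may
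change from one use to the next.

\subsection{Lines and multi-line diagrams}

A \emph{line of size $s$} is a pair $\omega=(S,B)$, consisting of a set
$S\subset\ZZ_L$ of $s$ \emph{services} and a \emph{mark} $B_i\in\{0,1,\dots\}$
for each $i\in S$. In a \emph{random line}, $S$ is uniform, and the marks are
independent with $\PP(B_i\ge x)=q^x$. (We take $0^0=1$.)

A configuration $\eta$ with at most $s$ particles passes through $\omega$ as
follows. The particles, now called customers, move one after another in
increasing order of type. A customer starting at $i$ visits
$i,i+1,i+2,\dots$ until it is served, going round the ring as often as
necessary. The service at $i$ refuses its first $B_i$ visitors, counted with
multiplicity, and serves the next one. After that it is no longer available.
The final positions form a configuration $\Phi_\omega(\eta)$. We also write
$\Phi_\omega(A)$ for the set of services used by customers starting from a set
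$A$ with $|A|\le s$. This set does not depend on the order of the customers
(Lemma \ref{lem:least}), so $\Phi_\omega$ acts separately on each level set.

In Martin's algorithm, a customer who finds an available service at its own
starting site always takes it. The rule above makes no such exception. It is
the alternative discipline of \cite[Section 7]{Martin}, where the following
statement is conjectured. For $q=0$ the two disciplines coincide.

\begin{theorem}\label{thm:line}
Let $\eta$ be a random configuration with particle counts $k_1,\dots,k_n$,
whose particles of types $1,\dots,n-1$ have distribution $\pi_{n-1}$. If
$\omega$ is an independent random line of size $K_n$, then $\Phi_\omega(\eta)$
has distribution $\pi_n$.
\end{theorem}

The starting positions of the type-$n$ particles play no role here, since these
particles fill whichever services are left over. We use this discipline because
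it is non-expansive for height functions (Lemma \ref{lem:lip}).

\subsection{The algorithm}

Put
\[
b=\frac1{\log(1/q)}\quad(b=0\text{ if }q=0),\qquad \ell=\log(2K),\qquad
\sigma(s)=\sqrt{\frac{s(L-s)}L}.
\]
Thus $b$ is the scale of the marks, and $b\sim(1-q)^{-1}$ as $q\to1$.

A \emph{block of size $s$} is a list of independent random lines
$\omega^t=(S^t,B^t)$, $t=1,2,\dots$, each of size $s$. Configurations pass
through them in that order. We attach to each block a number
$m\in\{0,\dots,s-1\}$, called its \emph{reach}. It will certify that, for
$s-m\le k\le s$, the block maps all $k$-sets to the same set. There are two
kinds of block.

\medskip\noindent\textbf{Short blocks} have three lines. For $t=2,3$, define
$Z^t:\ZZ_L\to\ZZ$ by
\begin{equation}\label{eq:Z}
Z^t_{i+1}-Z^t_i=\ind(i\in S^t)-\ind(i+1\in S^{t-1}),\qquad \max_iZ^t_i=0.
\end{equation}
Let $I=\{\lceil L/2\rceil,\dots,L-1\}$. The reach is the largest $m\le s-1$
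such that $m=0$ or
\begin{equation}\label{eq:short}
Z^2_i+B^2_i<-m\ \text{ for all }i\in S^2\cap I,\qquad
Z^3_i+B^3_i<-m\ \text{ for all }i\in S^3\setminus I.
\end{equation}

\noindent\textbf{Long blocks} have $R=2+\lceil2\log_2K\rceil$ lines. Pass a
fixed reference configuration, with one particle of each type $1,\dots,s$,
through the block. Let $\tau^t_k$ be the number of complete tours of the ring
that customer $k$ makes in line $t$ without being served, and put
$\tau^t_{s+1}=\infty$. For $1\le k\le s$, set $\Delta^1_k=s-k$ and
\begin{equation}\label{eq:long}
\Delta^t_k=\min\big\{u\ge0:\ \tau^t_{k+1}+\dots+\tau^t_{k+u+1}\ge
\Delta^{t-1}_k\big\},\qquad 2\le t\le R.
\end{equation}
The reach is the largest $m\le s-1$ such that $\Delta^R_k=0$ for all
$s-m\le k\le s$.

\begin{algorithm}\label{alg}
To sample a configuration with particle counts $k_1,\dots,k_n$:
\begin{itemize}
\item If $n=0$, return the empty configuration. Otherwise put $s=K_n$.
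\item Draw a short block of size $s$ if $\sigma(s)\ge2b\ell$, and a long block
of size $s$ otherwise. Compute its reach $m$.
\item Let $n'$ be the largest index with $K_{n'}<s-m$. Call the algorithm, with
fresh randomness, for the counts $k_1,\dots,k_{n'}$. Add the particles of types
$n'+1,\dots,n$ at arbitrary empty sites of the result.
\item Pass this configuration through the block, and return the output.
\end{itemize}
\end{algorithm}

The cost depends on how the levels are spread out. Define
\[
\theta(s)=2\sqrt L\,\arcsin\sqrt{s/L},\qquad\text{so that }
\theta'(s)=1/\sigma(s).
\]
A \emph{cell} is a maximal set of integers in $[1,L-1]$ on which
$\lfloor\theta\rfloor$ is constant. Let $M$ be the number of cells which
contain a level. Since $\theta(K)\le\pi\sqrt K$, we have
\[
M\le\min\{N,\ \pi\sqrt K+1\}.
\]
An \emph{operation} will mean an arithmetic step, or the generation of one
uniform or geometric integer.

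\begin{theorem}\label{thm:main}
For all $L$, all $q\in[0,1)$ and all particle counts, Algorithm \ref{alg} with
$n=N$ returns a configuration with distribution exactly $\pi_N$. It uses $T$
lines and at most $CTL\log L$ operations, where
\begin{equation}\label{eq:upper}
\EE T\le C\big(M+\ell+\ell\min\{K/b,\ b\ell^2\}\big).
\end{equation}
In particular:
\begin{itemize}
\item[(a)] $\EE T\le C(\sqrt K+b\ell^3)$, which is $O(\sqrt K)$ for fixed $q$;
\item[(b)] $\EE T\le C\sqrt K\,\ell^2$ for every $q$.
\end{itemize}
Moreover, if $b\ge\sqrt K$ then $\EE T\le C\ell\,(1+K/b)$.
\end{theorem}

\subsection{The optimal number of lines}

A \emph{multi-line sampler} builds a diagram from the bottom upwards. It draws
random lines $\omega_1,\omega_2,\dots$ of sizes less than $L$. Each size may
depend on the lines already drawn and on independent randomness. For a level
$k$, let $\Psi^k_t$ be the map on $k$-sets which applies those of
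$\omega_t,\dots,\omega_1$ whose size is at least $k$, in that order. The
sampler halts at a stopping time $T$ at which $\Psi^k_T$ is a constant map for
every level $k$.

Algorithm \ref{alg} is a multi-line sampler. So is the construction with one
line per type given by Theorem \ref{thm:line}.

\begin{theorem}\label{thm:lower}
Every multi-line sampler satisfies $\EE T\ge cM-Cb^2\log^2L$.
\end{theorem}

For fixed $q$, the best achievable value of $\EE T$ therefore lies between
$cM-O(\log^2L)$ and $CM+O(\log^3L)$. The case of $L$ distinct types has
$N=K=L-1$, and every other system on $\ZZ_L$ is a projection of it. In this
case $M\ge\sqrt L-1$, because a cell has at most $\sqrt L+1$ elements
(Lemma \ref{lem:cells}(a)).

\begin{corollary}
Consider the ASEP on $\ZZ_L$ with $L$ distinct types. For fixed $q\in[0,1)$,
the least expected number of lines used by a multi-line sampler is
$\Theta(\sqrt L)$. Algorithm \ref{alg} attains this order, with
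$O(L^{3/2}\log L)$ expected operations. Uniformly in $q$, it uses
$O(L^{3/2}\log^3L)$ expected operations.
\end{corollary}

\subsection{Related work}

Martin's proof rests on the matrix product solution of Prolhac, Evans and
Mallick \cite{PEM}. Multi-line queues have since been connected to Macdonald
polynomials \cite{CMW} and to vertex models \cite{ANP,KOS}. They have been
generalised to lines in arbitrary order \cite{AAMP,MS} and to systems with
boundaries \cite{MV,BT}. The constructions on the ring use one line for each
type, and we know of no earlier subquadratic exact sampler, even for $q=0$.

The work closest to Theorem \ref{thm:line} is that of Aggarwal, Nicoletti and
Petrov \cite{ANP}. They obtain the stationary distribution from a family of
queue vertex models, and point to a specialisation which presumably corresponds
to the alternative discipline. We regard Theorem \ref{thm:line} as a tool, and
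give a direct proof by the local cancellation method familiar from \cite{PEM}.
The main new results are Theorems \ref{thm:main} and \ref{thm:lower}.

Several other ideas are borrowed. The geometric marks and the argument of Lemma
\ref{lem:weight} come from \cite[Section 4.2]{Martin}. Aas and Linusson
\cite{AL} observed for $q=0$ that a line with as many services as customers
defines a Markov chain preserving the stationary distribution. Lemma
\ref{lem:least} is an instance of the abelian property \cite{DF} and the least
action principle \cite{FLP}. Algorithm \ref{alg} applies coupling from the past
\cite{PW} to a few levels at a time, and (\ref{eq:long}) is in the spirit of
bounding chains \cite{Huber}. The clustering of particles with nearby types,
which lies behind the short blocks, is the convoy phenomenon of
\cite{AAV,Martin}.

\subsection{Plan of the paper}

Section \ref{sec:matrix} proves an identity for traces of queueing matrices.
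Section \ref{sec:queue} develops the properties of a single line and proves
Theorem \ref{thm:line}. Theorem \ref{thm:main} is proved in Section
\ref{sec:upper}, and Theorem \ref{thm:lower} in Section \ref{sec:lower}.
Section \ref{sec:open} records what remains open.

\section{Matrix product framework}\label{sec:matrix}

Fix $n\ge2$. Arrivals have types $a\in\{1,\dots,n-1,\infty\}$, and departures
have types $d\in\{1,\dots,n,\infty\}$. Our matrices are indexed by queue
lengths $Q\in\ZZ_{\ge0}^{n-1}$, and products are read from left to right, as
for transition matrices. We use three families:
\begin{itemize}
\item for $0\le e<n$, $\alpha_e$ is diagonal, with entries $q^{Q_1+\dots+Q_e}$;
\item for $a<n$, $\epsilon_a$ increases $Q_a$ by one, with weight $1$;
\item for $d<n$, $\delta_d$ decreases $Q_d$ by one, with weight
$q^{Q_1+\dots+Q_{d-1}}(1-q^{Q_d})$.
\end{itemize}
We also put $\delta_n=\alpha_{n-1}$, and let $\epsilon_\infty$ and
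$\delta_\infty$ be the identity. The $\epsilon_a$ commute with one another, and
the definitions give
\begin{equation}\label{eq:rel}
\begin{aligned}
\delta_{d'}\delta_d&=q\,\delta_d\delta_{d'}&&(d<d'\le n),\qquad&
\epsilon_a\delta_d&=q\,\delta_d\epsilon_a&&(a<d\le n),\\
\epsilon_a\delta_a&=\alpha_{a-1}-q\alpha_a&&(a<n),&
\delta_a\epsilon_a&=\alpha_{a-1}-\alpha_a&&(a<n),\\
\epsilon_a\alpha_e&=q\,\alpha_e\epsilon_a&&(a\le e),&
\alpha_e\delta_d&=q\,\delta_d\alpha_e&&(d\le e).
\end{aligned}
\end{equation}
Furthermore, $\epsilon_a$ commutes with $\delta_d$ for $a>d$, and $\alpha_e$
commutes with $\epsilon_a$ and $\delta_d$ for $a,d>e$.

For configurations $\eta$ with counts $k_1,\dots,k_{n-1}$ and $\xi$ with counts
$k_1,\dots,k_n$, put
\begin{equation}\label{eq:W}
W(\eta,\xi)=\trace\big(\epsilon_{\eta_0}\delta_{\xi_0}\,
\epsilon_{\eta_1}\delta_{\xi_1}\cdots
\epsilon_{\eta_{L-1}}\delta_{\xi_{L-1}}\big).
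\end{equation}
This product contains a factor $\delta_n$, as does every product whose trace we
take below. Hence its diagonal entries decay geometrically in
$Q_1+\dots+Q_{n-1}$. The traces therefore converge absolutely, and are
invariant under cyclic shifts of the factors.

\begin{proposition}\label{prop:inter}
Let $\mathcal L$ and $\mathcal L'$ be the ASEP generators on the two sets of
configurations. Then $\mathcal LW=W\mathcal L'$.
\end{proposition}

\begin{proof}
Define
\[
(F_{a,d},\,G_{d,a})=\begin{cases}
(\epsilon_a\delta_d,\ \delta_d\epsilon_a)&\text{if }a<d\le n,\\
(-q\alpha_a,\ -\alpha_a)&\text{if }a=d<n,\\
(0,0)&\text{otherwise.}
\end{cases}
\]
We claim that
\begin{align}
\frac{r(a,a')}{1-q}\big(\epsilon_{a'}\delta_d\epsilon_a
-\epsilon_a\delta_d\epsilon_{a'}\big)
&=F_{a,d}\,\epsilon_{a'}-\epsilon_aG_{d,a'},\label{eq:loc1}\\
\frac{r(d',d)\,\delta_{d'}\epsilon_a\delta_d
-r(d,d')\,\delta_d\epsilon_a\delta_{d'}}{1-q}
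&=\delta_dF_{a,d'}-G_{d,a}\delta_{d'}
+(\ind_{d\le n}-\ind_{d'\le n})\,\delta_d\epsilon_a\delta_{d'}.\label{eq:loc2}
\end{align}
Both identities follow by substituting (\ref{eq:rel}). The tables give the
common value of the two sides. In every case not listed, both sides vanish.
\[
\begin{array}{c|c}
\multicolumn{2}{c}{(\ref{eq:loc1}),\ d\le n}\\ \hline
a<d<a'&q\delta_d\epsilon_a\epsilon_{a'}\\
a'<d<a&-\delta_d\epsilon_a\epsilon_{a'}\\
d=a<a'&-q\alpha_d\epsilon_{a'}\\
d=a>a'&-\alpha_{d-1}\epsilon_{a'}\\
d=a'>a&\epsilon_a\alpha_{d-1}\\
d=a'<a&\epsilon_a\alpha_d
\end{array}
\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{(\ref{eq:loc2}),\ d,d'\le n}\\ \hline
d<a<d'&\delta_d\epsilon_a\delta_{d'}\\
d'<a<d&-\delta_d\epsilon_a\delta_{d'}\\
a=d<d'&\alpha_{a-1}\delta_{d'}\\
a=d>d'&\alpha_a\delta_{d'}\\
a=d'>d&-q\delta_d\alpha_a\\
a=d'<d&-\delta_d\alpha_{a-1}
\end{array}
\qquad
\begin{array}{c|c}
\multicolumn{2}{c}{(\ref{eq:loc2}),\ d\le n,\ d'=\infty}\\ \hline
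a>d&\delta_d\epsilon_a\\
a=d&\alpha_{a-1}\\
\multicolumn{2}{c}{}\\
\multicolumn{2}{c}{(\ref{eq:loc2}),\ d=\infty,\ d'\le n}\\ \hline
a>d'&-\epsilon_a\delta_{d'}\\
a=d'&-\alpha_{a-1}
\end{array}
\]
For example, when $d=a>a'$, the left side of (\ref{eq:loc1}) is
$(q\delta_d\epsilon_d-\epsilon_d\delta_d)\epsilon_{a'}/(1-q)$, and the right
side is $(-q\alpha_d-\epsilon_d\delta_d)\epsilon_{a'}$. Both are equal to
$-\alpha_{d-1}\epsilon_{a'}$.

Let $\mathsf F_i$ be the trace (\ref{eq:W}) with
$\epsilon_{\eta_i}\delta_{\xi_i}$ replaced by $F_{\eta_i,\xi_i}$. Let
$\mathsf G_i$ be the trace with $\delta_{\xi_i}\epsilon_{\eta_{i+1}}$ replaced
by $G_{\xi_i,\eta_{i+1}}$. Write $\eta^i$ and $\xi^i$ for the configurations
with entries $i$ and $i+1$ exchanged. By (\ref{eq:loc1}),
\[
(\mathcal LW)(\eta,\xi)
=\sum_ir(\eta_i,\eta_{i+1})\big(W(\eta^i,\xi)-W(\eta,\xi)\big)
=(1-q)\sum_i(\mathsf F_i-\mathsf G_i).
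\]
The indicator terms in (\ref{eq:loc2}) cancel when summed round the ring, so
\[
(W\mathcal L')(\eta,\xi)
=\sum_i\big(r(\xi_{i+1},\xi_i)W(\eta,\xi^i)-r(\xi_i,\xi_{i+1})W(\eta,\xi)\big)
=(1-q)\sum_i(\mathsf F_{i+1}-\mathsf G_i).
\]
The two sums agree.
\end{proof}

\section{Queueing construction}\label{sec:queue}

\subsection{Visit counts}

Fix a line $\omega=(S,B)$ and a set $A$ with $|A|\le|S|$. If site $i$ receives
$x$ visits, then the number of customers it passes on is
\[
f_i(x)=x-\ind(i\in S,\ x>B_i).
\]
This function is non-decreasing and $1$-Lipschitz. Call
$w:\ZZ_L\to\ZZ_{\ge0}$ a \emph{supersolution} for $A$ if
$w_{i+1}\ge f_i(w_i)+\ind_A(i+1)$ for all $i$. Call it a \emph{solution} if
equality holds for all $i$.

\begin{lemma}\label{lem:least}
In whatever order the customers move, the vector $v$ of total numbers of visits
is a solution, and it is the least supersolution. The set of used services is
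$\Phi_\omega(A)=\{i\in S:v_i>B_i\}$.
\end{lemma}

\begin{proof}
At any moment, the current visit counts $u$ satisfy
$u_{i+1}\le f_i(u_i)+\ind_A(i+1)$, and equality holds at the end. Since $f_i$
is non-decreasing, induction on the number of visits gives $u\le w$ for every
supersolution $w$.
\end{proof}

Thus, with $D=\Phi_\omega(A)$,
\begin{equation}\label{eq:v}
v_{i+1}-v_i=\ind_A(i+1)-\ind_D(i).
\end{equation}
For sets $A,A'$ of equal size, define
\[
\dist(A,A')=\max_J\big(|A\cap J|-|A'\cap J|\big),
\]
where $J$ ranges over the arcs of the ring, including the empty arc. This is
the oscillation (maximum minus minimum) of any function with increments
$\ind_{A'}-\ind_A$. It is a metric, and $\dist(A,A')\le|A\setminus A'|$.

\begin{lemma}\label{lem:lip}
Let $|A|=|A'|\le|S|$, and let $v,v'$ be the corresponding visit counts. Then
$v'\le v+\dist(A,A')$, and
$\dist(\Phi_\omega(A),\Phi_\omega(A'))\le\dist(A,A')$.
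\end{lemma}

\begin{proof}
Put $\Delta=\dist(A,A')$. Choose $g:\ZZ_L\to\{0,\dots,\Delta\}$ with
$g_{i+1}-g_i=\ind_{A'}(i+1)-\ind_A(i+1)$. Then
\[
v_{i+1}+g_{i+1}=f_i(v_i)+g_i+\ind_{A'}(i+1)\ge f_i(v_i+g_i)+\ind_{A'}(i+1).
\]
Hence $v'\le v+g$ by Lemma \ref{lem:least}. Exchanging the two sets gives
$v\le v'+\Delta-g$. So $v+g-v'$ takes values in $[0,\Delta]$. By (\ref{eq:v}),
its increments are $\ind_{\Phi_\omega(A')}-\ind_{\Phi_\omega(A)}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:line}}

For a service $i$ which is still available, call $B_i$ minus the number of
visits to $i$ so far its \emph{residual mark}. In a random line, conditional on
the moves made so far, the residual marks are independent and have the original
geometric distribution.

\begin{lemma}\label{lem:weight}
Fix $A$, $S$ and $D\subset S$, with $|D|=|A|\ge1$ and $j=|S|-|A|\ge1$. With
random marks,
\[
\PP\big(\Phi_\omega(A)=D\big)=(1-q^j)\sum_w\ \prod_{i\in D}(1-q^{w_i})
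\prod_{i\in S\setminus D}q^{w_i},
\]
where the sum is over all $w:\ZZ_L\to\ZZ_{\ge0}$ with
$w_{i+1}-w_i=\ind_A(i+1)-\ind_D(i)$.
\end{lemma}

\begin{proof}
The sum is the expected number of solutions $w$ with
$\{i\in S:w_i>B_i\}=D$.

Any solution satisfies $w\ge v$, so the set $\{i\in S:w_i>B_i\}$ contains
$\Phi_\omega(A)$. Summing the equations for $w$ round the ring shows that this
set has $|A|$ elements. It therefore equals $\Phi_\omega(A)$, and $w=v+x$ for a
constant $x\ge0$.

Now $v+x$ is a solution exactly when the $j$ unused services all have residual
mark at least $x$. Given the moves of the customers, this has probability
$q^{jx}$. Summing over $x$, the expected number in question is
$\PP(\Phi_\omega(A)=D)/(1-q^j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:line}]
For $n=1$ the output is the uniform set $S$. Let $n\ge2$, and let $P(\eta,\xi)$
be the probability that the output is $\xi$, when the particles of types below
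$n$ form the configuration $\eta$.

This outcome requires $S=\{i:\xi_i<\infty\}$. Once the types below $e$ have
been served, the customers of type $e$ face the services
$\{i:e\le\xi_i\le n\}$, with independent geometric residual marks. Apply Lemma
\ref{lem:weight} to each $e<n$ in turn, and write $w_i=Q_e+\ind(\eta_i=e)$,
where $Q_e$ is the queue length just before site $i$. The resulting sum is the
contribution of coordinate $e$ to (\ref{eq:W}). Indeed, after the arrival at
$i$, that coordinate contributes $1-q^{w_i}$ if $\xi_i=e$, contributes
$q^{w_i}$ if $e<\xi_i\le n$, and contributes $1$ otherwise. Therefore
\[
P(\eta,\xi)=\binom L{K_n}^{-1}\prod_{e<n}\big(1-q^{K_n-K_e}\big)\;W(\eta,\xi).
\]
Proposition \ref{prop:inter} gives
$\pi_{n-1}P\mathcal L'=\pi_{n-1}\mathcal LP=0$, and so $\pi_{n-1}P=\pi_n$.
\end{proof}

\section{Proof of the upper bound}\label{sec:upper}

\subsection{Exactness}

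\begin{proposition}\label{prop:reach}
Suppose a block of size $s$ has reach $m$, and $s-m\le k\le s$. Then the block
maps all $k$-sets to the same set.
\end{proposition}

\begin{proof}
The case $k=s$ is trivial, so let $j=s-k\in[1,m]$.

\emph{Short blocks.} Pass a $k$-set through the block. Let $H^t\subset S^t$ be
the set of unused services in line $t$, so that $|H^t|=j$. Let $v^t$ be the
visit counts in line $t$, and put $V^t=v^t+Z^t$ for $t=2,3$. Line $t$ has input
$S^{t-1}\setminus H^{t-1}$ and output $S^t\setminus H^t$. So (\ref{eq:Z}) and
(\ref{eq:v}) give
\begin{equation}\label{eq:V}
V^t_{i+1}-V^t_i=\ind_{H^t}(i)-\ind_{H^{t-1}}(i+1),\qquad
H^t=\{i\in S^t:V^t_i\le Z^t_i+B^t_i\}.
\end{equation}
In particular, $V^t$ increases by at most $j$ along any arc. Since
$\max V^t\ge\max Z^t=0$, it follows that $V^t\ge-j$ everywhere. Hence every
$i\in H^t$ satisfies $Z^t_i+B^t_i\ge-m$. By (\ref{eq:short}), whatever the
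input,
\[
H^2\cap I=\emptyset\qquad\text{and}\qquad H^3\subset I.
\]
Along the arc $I$, (\ref{eq:V}) therefore becomes
\[
V^3_{i+1}=V^3_i+\ind\big(i\in S^3,\ V^3_i\le Z^3_i+B^3_i\big).
\]
This recursion does not involve the input, and its right side is non-decreasing
in the integer $V^3_i$. For two inputs, the functions $V^3$ are ordered at the
first site of $I$, and so they are ordered throughout $I$. By (\ref{eq:V}), the
two sets $H^3$ are then nested. Both have $j$ elements, so they are equal.

\emph{Long blocks.} Let $A^t$ be the set occupied by the first $k$ reference
customers after line $t$. Let $\tilde A^t$ be the image of an arbitrary $k$-set
after line $t$. We show by induction that
$\dist(A^t,\tilde A^t)\le\Delta^t_k$, which suffices because $\Delta^R_k=0$.

Both sets omit just $j$ elements of $S^t$, so their distance is at most $j$.
This settles the case $t=1$, and also the case $\Delta^t_k=j$. Suppose then
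that $t\ge2$ and $u=\Delta^t_k<j$.

Stop the reference run in line $t$ when customer $k+u+1$ has just finished its
$\tau^t_{k+u+1}$ complete tours. Let $w$ be the visit counts at that moment.
Let $v$ and $\tilde v$ be the visit counts produced by $A^{t-1}$ and
$\tilde A^{t-1}$. By (\ref{eq:long}), the inductive hypothesis and Lemma
\ref{lem:lip},
\[
w\ge v+\Delta^{t-1}_k\ge\max(v,\tilde v).
\]
So $A^t$ and $\tilde A^t$ both lie in $\{i\in S^t:w_i>B^t_i\}$. This is the set
of services used so far, and it has $k+u$ elements. Hence
$\dist(A^t,\tilde A^t)\le u$.
\end{proof}

We can now show, by induction on $n$, that Algorithm \ref{alg} returns $\pi_n$.
Draw the block, and let $\eta\sim\pi_n$ be independent of it. By Theorem
\ref{thm:line}, the image of $\eta$ under the block has distribution $\pi_n$.

Condition on the block, which fixes $n'<n$. By Proposition \ref{prop:reach},
the level sets of the image with indices above $n'$ do not depend on $\eta$.
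The other level sets depend only on the particles of $\eta$ of types at most
$n'$. Conditionally on the block, those particles have distribution $\pi_{n'}$,
and by induction so does the result of the recursive call. The algorithm's
output thus has the same distribution as the image of $\eta$.

\subsection{Estimates for the reach}

We first collect some facts about cells. For $1\le s<L$ we have
$1/2\le\sigma(s)^2\le\min(s,L-s)\le2\sigma(s)^2$.

\begin{lemma}\label{lem:cells}
Let $1\le k\le s<L$.
\begin{itemize}
\item[(a)] If $k$ and $s$ lie in the same cell, then $s-k\le2\sigma(s)$.
\item[(b)] $s-k\ge\frac12\sigma(k)\min\{\theta(s)-\theta(k),\,\sigma(k)\}$.
\item[(c)] For each $y>0$, at most $Cy$ cells contain a point at which
$\sigma\le y$.
\end{itemize}
\end{lemma}

\begin{proof}
In terms of $\theta\in[0,\pi\sqrt L]$, we have
$\sigma=\frac12\sqrt L\sin(\theta/\sqrt L)$ and $ds/d\theta=\sigma$. Thus
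$|d\sigma/d\theta|\le\frac12$, and integration gives (a) and (b). Part (c)
follows from $\sigma\ge\pi^{-1}\min(\theta,\pi\sqrt L-\theta)$ together with
$\sigma^2\ge1/2$.
\end{proof}

\begin{lemma}\label{lem:shortreach}
There are absolute constants $\sigma_0,p_0>0$ with the following property. If
$s\le K$ and $\sigma=\sigma(s)\ge\max(\sigma_0,2b\ell)$, then a short block of
size $s$ has reach at least $\min(\lfloor2\sigma\rfloor,s-1)$ with probability
at least $p_0$.
\end{lemma}

\begin{proof}
We use the invariance principle for sampling without replacement
\cite[Theorem 24.1]{Billingsley}. It concerns lists of numbers with sum $0$ and
sum of squares $1$, whose largest modulus tends to $0$. It states that their
partial sums, taken in uniformly random order, converge in distribution to a
Brownian bridge.

The numbers $(\ind_{S^t}(i)-s/L)/\sigma$ meet these conditions along any
sequence of pairs $(s,L)$ with $\sigma\to\infty$. For $t=1,2,3$ we obtain
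independent bridges $\beta^t$. With the ring rescaled to $[0,1]$, it follows
that $(Z^2,Z^3)/\sigma$ converges in distribution to $(z^2,z^3)$, where
\[
z^t=\beta^t-\beta^{t-1}-\max_{[0,1]}(\beta^t-\beta^{t-1}).
\]
The conditions $\max_{[1/2,1]}z^2<-3$ and $\max_{[0,1/2]}z^3<-3$ define a
non-empty open set of triples of continuous paths vanishing at $0$ and $1$.
Brownian bridge has full support, so this set has positive probability. The
sequence $(s,L)$ was arbitrary. Hence there are $\sigma_0,p_0>0$ such that,
whenever $\sigma\ge\sigma_0$,
\[
\PP\big(Z^2<-3\sigma\text{ on }I,\ \ Z^3<-3\sigma\text{ off }I\big)\ge2p_0.
\]

Given the service sets, each mark exceeds $\sigma$ with probability at most
$q^\sigma\le(2K)^{-2}$. So with conditional probability at least $1/2$, all
$2s$ marks of lines $2$ and $3$ are at most $\sigma$. When both events occur,
(\ref{eq:short}) holds for every $m\le2\sigma$.
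\end{proof}

\begin{lemma}\label{lem:longreach}
Let $m_0=\lfloor b\log(3/2)\rfloor$. A long block of size $s\le K$ has reach at
least $\min(m_0,s-1)$ with probability at least $1/2$.
\end{lemma}

\begin{proof}
Let $k\ge1$ satisfy $0\le s-k\le m_0$. Condition on the lines before line $t$,
and follow the reference customers $k+1,k+2,\dots$ in line $t$. Divide their
journeys into attempts. An attempt ends when the customer is served, or fails
when the customer completes a tour.

At most $s-k$ services are available during these attempts. So each attempt
fails with conditional probability at least $q^{s-k}\ge2/3$. By
(\ref{eq:long}), $\Delta^t_k$ is the number of successful attempts before
$\Delta^{t-1}_k$ failures have occurred, or before the customers run out. Its
conditional mean is therefore at most $\Delta^{t-1}_k/2$.

Hence $\PP(\Delta^R_k\ne0)\le\EE\Delta^R_k\le K2^{1-R}$. The sum of these
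probabilities over $k$ is at most $K^22^{1-R}\le1/2$.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{thm:main}}

The sizes of successive blocks form a strictly decreasing sequence of levels,
and each block is drawn with fresh randomness.

\emph{Short blocks.} At most $4\sigma_0^2$ sizes have $\sigma(s)<\sigma_0$.
After a short block of any other size, the sequence leaves its current cell
with conditional probability at least $p_0$, by Lemmas \ref{lem:cells}(a) and
\ref{lem:shortreach}. The expected number of short blocks is thus at most
$4\sigma_0^2+M/p_0\le CM$.

\emph{Long blocks.} These occur only if $b>0$ and $\min(s,L-s)<8b^2\ell^2$. The
relevant sizes lie in two intervals, each containing at most
$\min(K,8b^2\ell^2)$ integers. Cut these intervals into pieces of $m_0+1$
integers, with possibly one shorter piece in each, and note that
$m_0+1\ge2b/5$. By Lemma \ref{lem:longreach}, each piece accounts for at most
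two long blocks on average. The expected number of long blocks is therefore at
most $C(1+\min\{K/b,b\ell^2\})$, and each has $R\le C\ell$ lines.

This proves (\ref{eq:upper}). Part (a) follows from $M\le\pi\sqrt K+1$, and (b)
also uses $\min\{K/b,b\ell^2\}\le\sqrt K\ell$. If $b\ge\sqrt K$, then
$\sigma(s)\le\sqrt K<2b\ell$ for all $s\le K$. In that case there are no short
blocks, which gives the last assertion.

\emph{Operations.} Store the residual marks of a line in a balanced binary
tree, with value $+\infty$ at sites that have no available service. Such a tree
supports addition of a constant on an arc, and search for the first minimum on
an arc, in $O(\log L)$ operations each.

Let $\tau$ be the least residual mark. The next customer makes exactly $\tau$
complete tours. It is then served at the first site with residual mark $\tau$,
counting cyclically from its start. We subtract $\tau$ everywhere, subtract a
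further $1$ on the arc passed in the last partial tour, and set the value at
the serving site to $+\infty$. A whole line thus costs $O(L\log L)$ operations,
however large its marks are.

The reach of a short block takes $O(L)$ operations to compute. For a long block
we need one reference run, and a binary search in the partial sums of $\tau^t$
for each $k$ and $t$. This again costs $O(L\log L)$ per line. \qed

\section{Proof of the lower bound}\label{sec:lower}

The idea is that a line can appreciably influence only those levels which lie
within a few cells of its own size.

\begin{lemma}\label{lem:move}
Let $1\le k\le s<L$. Let $A$ be a uniform $k$-set, and let $\omega$ be an
independent random line of size $s$. Put $\sigma=\sigma(k)$,
$d=\min(s-k,\lceil\sigma^2\rceil)$ and $x=d/\sigma$. Then
\[
\EE\,\dist(A,\Phi_\omega(A))^2\le C\sigma^2(1+x)^{-3/2}+Cb^2\log^2L.
\]
\end{lemma}

\begin{proof}
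Let $B^*=\max_iB_i$. Since $\PP(B^*>y)\le Lq^y$, we have
$\EE(B^*)^2\le Cb^2\log^2L$. Put
\[
U_i=\max_{0\le h\le L}\big(|A\cap[i-h,i)|-|S\cap[i-h,i)|\big),\qquad
\Gamma=\max_iU_i.
\]
Since $|A|\le|S|$, we have $U_{i+1}=(U_i+\ind_A(i)-\ind_S(i))^+$. It follows
that $U+\ind_A+B^*$ is a supersolution for $A$, and so
$0\le v-\ind_A\le\Gamma+B^*$. By (\ref{eq:v}), the increments of $v-\ind_A$ are
$\ind_A-\ind_{\Phi_\omega(A)}$. Hence $\dist(A,\Phi_\omega(A))\le\Gamma+B^*$,
and it remains to bound $\EE\Gamma^2$.

Removing services can only increase $\Gamma$, so we may assume $s=k+d$.
Condition on the symmetric difference of $A$ and $S$. Its size is
\[
p=2|A\setminus S|+d\le7\sigma^2.
\]
If $p=0$ then $\Gamma=0$, so assume $p\ge1$. Give the sign $+1$ to the points
of $A\setminus S$, and $-1$ to the points of $S\setminus A$. These signs are in
uniformly random order on a cycle of $p$ positions, and their mean is $-d/p$.
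For an arc $J$ of this cycle, let $Y(J)$ be the sum of the centred signs on
$J$. With $\mu=d/(7\sigma^2)\le1$, we have
\[
\Gamma\le\max_J\big(Y(J)-\mu|J|\big).
\]

For any window $E$ of at most $h$ consecutive positions,
\begin{equation}\label{eq:max}
\PP\Big(\max_{J\subset E}|Y(J)|\ge y\Big)\le Ce^{-cy^2/h}.
\end{equation}
To see this, recall that $Y([1,i])/(p-i)$ is a martingale \cite{Serfling}. Its
increments are bounded by $C/p$ for $i\le p/2$. For $p\ge2$, split $E$ into at
most three runs of length at most $p/2$, and apply the maximal Azuma--Hoeffding
inequality to each. For $p=1$ we have $Y=0$.

Taking $h=p$ in (\ref{eq:max}) gives $\EE\Gamma^2\le C\sigma^2$, which suffices
for $x\le1$. Suppose $x>1$, and put $h_0=\lceil\mu^{-2}\rceil$, so that
$p/h_0\le x^2$. Class $0$ consists of the arcs with $|J|\le h_0$. For $e\ge1$,
class $e$ consists of those with $2^{e-1}h_0<|J|\le2^eh_0$. There are
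$Cx^22^{-e}$ or fewer windows, each of at most $2^{e+1}h_0$ positions, such
that every arc of class $e$ lies in one of them.

Let $y\ge1$. If an arc $J$ of class $e$ has $Y(J)-\mu|J|\ge y/\mu$, then
\[
\frac{Y(J)^2}{2^{e+1}h_0}\ge\frac y4.
\]
For $e=0$ this uses $h_0\le2\mu^{-2}$, and for $e\ge1$ it uses
$(y/\mu+\mu|J|)^2\ge4y|J|$. Summing (\ref{eq:max}) over windows and classes
gives $\PP(\Gamma\ge y/\mu)\le Cx^2e^{-cy}$. Since $\mu=x/(7\sigma)$, we
conclude that
\[
\EE\Gamma^2\le C\sigma^2x^{-2}\log^2(2+x)\le C\sigma^2(1+x)^{-3/2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
We may assume $\EE T<\infty$. Fix a level $k$, and let $\EE_A$ denote the
average over a uniform $k$-set $A$. Let $\mathcal F_t$ be generated by the
first $t$ lines and the sampler's auxiliary randomness. The size $s_t$ of
$\omega_t$ is then $\mathcal F_{t-1}$-measurable.

By Theorem \ref{thm:line}, a random line of size at least $k$ maps a uniform
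$k$-set to a uniform $k$-set. So for every function $g$ on $k$-sets,
\[
X_t=\EE_A\,g\big(\Psi^k_t(A)\big)
\]
is a bounded martingale. By optional stopping, the constant value of $\Psi^k_T$
is a uniform $k$-set.

Take $g(A)=|A\cap I|$, with $I$ the half-ring used in (\ref{eq:short}). Then
$X_T$ is hypergeometric, and
\[
\operatorname{Var}X_T=\sigma(k)^2\,\frac{|I|(L-|I|)}{L(L-1)}
\ge\frac{\sigma(k)^2}4.
\]
By Lemma \ref{lem:lip}, the function $g\circ\Psi^k_{t-1}$ is $1$-Lipschitz for
$\dist$. Hence $|X_t-X_{t-1}|\le\EE_A\dist(A,\Phi_{\omega_t}(A))$ when
$s_t\ge k$, while $X_t=X_{t-1}$ when $s_t<k$. Write $\rho(k,s)$ for the
expectation in Lemma \ref{lem:move}, and put $\rho(k,s)=0$ for $s<k$. Jensen's
inequality and the orthogonality of martingale increments give
\begin{equation}\label{eq:var}
\frac14\le\EE\sum_{t\le T}\frac{\rho(k,s_t)}{\sigma(k)^2}.
\end{equation}

Choose one level from each of the $M$ occupied cells. Discard those with
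$\sigma(k)<\sigma_*:=b^2\log^2L$, and call the remaining set $\mathcal K$. By
Lemma \ref{lem:cells}(c), $|\mathcal K|\ge M-C\sigma_*$. For any size $s$,
Lemmas \ref{lem:cells}(b) and \ref{lem:move} give
\[
\sum_{k\in\mathcal K}\frac{\rho(k,s)}{\sigma(k)^2}
\le C\sum_{k\in\mathcal K}\left(\frac1{(1+|\theta(s)-\theta(k)|)^{3/2}}
+\frac1{\sigma(k)^{3/2}}+\frac{\sigma_*}{\sigma(k)^2}\right)\le C.
\]
Here the first sum is bounded because the levels lie in distinct cells. The
other two are bounded by grouping the values of $\sigma(k)$ dyadically and
using Lemma \ref{lem:cells}(c), together with
$\sigma(k)\ge\max(\sigma_*,2^{-1/2})$.

Summing (\ref{eq:var}) over $k\in\mathcal K$ now yields
$|\mathcal K|/4\le C\,\EE T$, as required.
\end{proof}

\section{Remaining questions}\label{sec:open}

Theorem \ref{thm:lower} counts lines, for the discipline used in this paper. It
is not a lower bound on the running time of arbitrary algorithms. For $L$
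distinct types and fixed $q$, we do not know whether an exact sampler can run
in time $L^{1+o(1)}$. The theorem shows that such a sampler cannot be a
multi-line sampler that generates each of its lines in full.

For $L$ distinct types, our upper and lower bounds on the number of lines have
the same order as long as $b\le cL^{1/4}/\log L$. We have not determined the
optimal order for larger $b$. In particular, we do not know whether the factor
$\ell^2$ in Theorem \ref{thm:main}(b) can be removed.

Finally, all our results concern the ring. It would be interesting to have a
comparable exact sampler for a finite window of the stationary process on
$\ZZ$ with a continuum of types.

\end{document}
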